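# Isolated singularities under nonlocal quasilinear absorption: classification, exact limits and oscillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\operatorname{div}(|x|^{-\alpha}|\nabla u|^{m-2}\nabla u)=(I_\beta*u^p)u^q$ and the corresponding inequalities in a punctured ball. We extend the existence criterion of Filippucci and Ghergu to all real $p,q$. For $p>0$ and $q\ge m-1$ we classify all singular solutions and show that every admissible type occurs for the equation. Singular solutions of the equation always have an exact asymptotic limit if $p\le q-m+1$. This threshold is sharp: for every $p>q-m+1$ there are $N,\alpha,\beta$ and a radial singular solution for which the limit does not exist.

## 1. Introduction

Let $m>1$, $\alpha>-m$, $0<\beta<N$ and $B^*=B_1\setminus\{0\}\subset\mathbb R^N$. Let $I_\beta(x)=A_\beta|x|^{\beta-N}$ be the Riesz kernel, normalized to have symbol $|\xi|^{-\beta}$. Put
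$$Lu=\operatorname{div}(|x|^{-\alpha}|\nabla u|^{m-2}\nabla u),\qquad V(x)=V_u(x)=\int_{B_1}I_\beta(x-y)u(y)^p\,dy .$$
For constants $a\ge b>0$ we consider three problems in $B^*$:
$$Lu\ge bVu^q\quad{\rm(I)},\qquad\quad bVu^q\le Lu\le aVu^q\quad{\rm(D)},\qquad\quad Lu=Vu^q\quad{\rm(E)}.$$
A *solution* is a positive weak solution $u\in W^{1,m}_{loc}(B^*)\cap C(\overline B_1\setminus\{0\})$ with $u^p\in L^1(B_1)$. It is *singular* if it is unbounded. Note that $V\ge c\int_{B_1}u^p>0$ in $B^*$.

Set
$$d=m+\alpha,\qquad \gamma=\frac{N-d}{m-1},\qquad \delta=q-m+1,\qquad \sigma=\frac{d+\beta}{p+\delta}\quad(\text{if }p+\delta>0).$$
Let $\Phi=|x|^{-\gamma}$ if $\gamma>0$, and $\Phi=\log(5/|x|)$ if $\gamma=0$. With $\gamma^+=\max\{\gamma,0\}$, the basic condition is
$$p\gamma^+<N,\qquad q\gamma^+<N,\qquad (p+q)\gamma^+<N+\beta. \tag{S}$$

For $p>0$ and $\delta\ge0$, put $\sigma_*=\min\{\sigma,d/\delta\}$, where $d/0=\infty$. The number $\sigma$ lies between $\beta/p$ and $d/\delta$. Hence $\sigma_*=\sigma$ if $\sigma p\ge\beta$, while $\delta>0$ and $\sigma_*=d/\delta$ if $\sigma p\le\beta$. In this range, (S) is equivalent to $\gamma^+<\min\{\sigma_*,N/p\}$.

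### Known results

To my knowledge, the best results on (I) and (D) are those of Filippucci and Ghergu [FG]. For $\alpha>0$, $p>0$ and $q>m-1$ they proved the following.

1. If $\gamma\le0$, then (I) has singular solutions. If $\gamma>0$ and $p>m-1$, it has singular solutions if and only if (S) holds. (Their further condition $N-2m<2\alpha+\beta$ follows from (S) in this range.)
2. If $p>m-1$ and $\sigma p<N$, then (D) has a singular solution for some $a,b$ if and only if (S) holds.
3. If moreover $\gamma\ge0$, $\sigma p\ne\beta$ and $q$ is below an explicit bound, then every singular solution of (D) satisfies $u\asymp\Phi$ or $u\asymp|x|^{-\sigma_*}$.

Exact limits are known for local absorption terms [FV, SYW, CC]. It is remarked in [FG] that such exact behaviour seems difficult to capture in the presence of the nonlocal term.

Related work treats the opposite sign of the nonlinearity [CZ, GY, GJY] or exterior domains [G]. As described in [GJY], Wang [W] studied the semilinear defocusing Hartree equation through a point-mass formulation. I claim no novelty for the existence of point-mass solutions when $m=2$ and $\alpha=0$.

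### New results

**Theorem 1 (all exponents).** *Let $N\ge1$ and $p,q\in\mathbb R$. Then (I) has a singular solution for some $b>0$ if and only if (S) holds. If $p+q\ne m-1$, "some" can be replaced by "every".*

In Theorems 2 and 3 we assume $N\ge2$, $p>0$ and $q\ge m-1$. Put
$$\Psi=|x|^{-\sigma_*}\quad\text{if }\sigma p\ne\beta,\qquad \Psi=|x|^{-\sigma}\Big(\log\frac5{|x|}\Big)^{-1/(p+\delta)}\quad\text{if }\sigma p=\beta .$$

**Theorem 2 (complete classification).**

*(a) Every singular solution of (D) is of exactly one of the following types:*

- *weakly singular: $\gamma\ge0$ and $u/\Phi$ has a limit in $(0,\infty)$ as $x\to0$;*
- *strongly singular: $\sigma p<N$ and $u\asymp\Psi$.*

*(b) Assume (S). If $\gamma\ge0$, then (E) has radial weakly singular solutions with any prescribed positive limit. If $\sigma p<N$, then (E) has a radial strongly singular solution.*

*Consequently (E), and (D) for any given $a\ge b>0$, has a singular solution if and only if (S) holds and either $\gamma\ge0$ or $\sigma p<N$.*

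To state the exact limits, put $\lambda=(m-1)\sigma_*^{m-1}(\sigma_*-\gamma)$ and
$$\mathcal M_l(z)=2^{-\beta}\,\frac{\Gamma(\frac{l+z-\beta}2)\,\Gamma(\frac{l+N-z}2)}{\Gamma(\frac{l+z}2)\,\Gamma(\frac{l+N-z+\beta}2)} .$$
When $\beta<\sigma p<N$, let $c_*=\mathcal M_0(\sigma p)$ and $\Lambda=(\lambda/c_*)^{1/(p+\delta)}$.

**Theorem 3 (exact limits).** *Let $u$ be a strongly singular solution of (E), not necessarily radial. The following hold as $x\to0$.*

*(i) If $\sigma p<\beta$, then $V(0)<\infty$ and $u/\Psi\to(\lambda/V(0))^{1/\delta}$.*

*(ii) If $\sigma p=\beta$, then $u/\Psi\to\Big(\dfrac{\delta\lambda}{(p+\delta)A_\beta|\mathbb S^{N-1}|}\Big)^{1/(p+\delta)}$.*

*(iii) If $\sigma p>\beta$, then $\liminf|x|^\sigma u\le\Lambda\le\limsup|x|^\sigma u$. If also $p\le q-m+1$, then $|x|^\sigma u\to\Lambda$.*

*(iv) If $\sigma p>\beta$, $m=2$, $\beta\le2$ and $p\ge q$, then $|x|^\sigma u\to\Lambda$.*

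**Theorem 4 (sharpness).** *Let $m>1$, $q\ge m-1$ and $p>q-m+1$. There exist $\alpha>0$, $N>m+\alpha$ and $\beta$, with $\beta<\sigma p<N$, and a radial solution of (E) such that*
$$0<\liminf_{x\to0}|x|^\sigma u(x)<\limsup_{x\to0}|x|^\sigma u(x)<\infty .$$

Thus exact limits hold for all $N,\alpha,\beta$ **if and only if** $p\le q-m+1$.

As an example, take the defocusing Hartree equation $\Delta u=(I_\beta*u^p)u^{p-1}$ with $p\ge2$. Here $\sigma p=\sigma+1+\beta/2$, and strongly singular solutions exist exactly when $N-2<\sigma<N-1-\beta/2$. This forces $\beta<2$, so (iv) applies. Hence every singular solution of this equation has an exact limit.

I do not classify singularities for $q<m-1$. For $p>q-m+1$, I do not determine all the triples $(N,\alpha,\beta)$ for which the limit exists.

## 2. Standard tools

Write $M(r)=M_u(r)=\max_{|x|=r}u$ and $\phi(t)=|t|^{1/(m-1)}\operatorname{sgn}t$. We have $L[u(r\,\cdot)]=r^d(Lu)(r\,\cdot)$ and
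$$L|x|^{-\tau}=(m-1)\tau^{m-1}(\tau-\gamma)|x|^{-d-(m-1)\tau}\qquad(\tau>0). \tag{2.1}$$
For radial $u$, the flux $J=-r^{N-1-\alpha}|u'|^{m-2}u'$ satisfies
$$J'=-r^{N-1}Lu,\qquad -u'=r^{-\gamma-1}\phi(J). \tag{2.2}$$

We use the following standard facts, always away from the origin. See [HKM, Tr] for (T1)–(T3) and [To] for (T4).

**(T1) Comparison.** If $Lu\le Lv$ in $G\Subset\mathbb R^N\setminus\{0\}$ and $u\ge v$ on $\partial G$, then $u\ge v$ in $G$.

**(T2) Local maximum and Caccioppoli estimates.** Suppose $u>0$ and $Lu\ge0$ in $B_{2\rho}(x)$, where $\rho\le|x|/4$. Then for every $\ell>0$,
$$u(x)^\ell\le C_\ell\,\rho^{-N}\int_{B_\rho(x)}u^\ell,$$
$$\int_{B_\rho(x)}Lu+\frac1\rho\int_{B_\rho(x)}|y|^{-\alpha}|\nabla u|^{m-1}\le C|x|^{-\alpha}\rho^{N-m}\sup_{B_{2\rho}(x)}u^{m-1}.$$

**(T3) Harnack inequality.** Let $N\ge2$. Suppose $u\ge0$ and $|Lu|\le K|x|^{-d}u^{m-1}$ in an annulus centred at $0$. Then $\max u\le C\min u$ on each compact subannulus. The constant depends only on $N,m,\alpha,K$ and the ratios of the radii.

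**(T4) Compactness.** A family for which $u$ and $Lu$ are locally uniformly bounded is precompact in $C^1_{loc}$.

**(T5) Riesz potentials.** If $\tau<N$ and $\tau\ne\beta$, then $\int_{B_1}I_\beta(x-y)|y|^{-\tau}dy\le C|x|^{-(\tau-\beta)^+}$ in $B^*$. If $\beta<\operatorname{Re}z<N$ and $Y_l=Y_l(x/|x|)$ is a spherical harmonic of degree $l$, then on $\mathbb R^N\setminus\{0\}$
$$I_\beta*(|x|^{-z}Y_l)=\mathcal M_l(z)\,|x|^{\beta-z}Y_l .$$
This follows from the formula for the Fourier transform of $|x|^{-z}Y_l$ [SW, Ch. IV].

Finally, $d+(m-1)\gamma^+=\max\{N,d\}$. So under (S) we can fix $s>\gamma^+$, close to $\gamma^+$, such that
$$ps<N,\qquad ps\ne\beta,\qquad s_1:=qs+(ps-\beta)^+<\max\{N,d\}<d+(m-1)s. \tag{2.3}$$
If $p>0$ and $\delta\ge0$, this implies $s<\sigma_*$.

## 3. Proof of Theorem 1

**Lemma 1.** *If $\gamma\ge0$ and $u$ is a singular solution of (I), then $M(r)/\Phi(r)$ has a limit in $(0,\infty]$ as $r\to0$.*

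*Proof.* Comparison with the functions $c_1+c_2\Phi$ on annuli shows that $M$ is a convex function of $\Phi$. It is unbounded above as $\Phi\to\infty$, so its asymptotic slope is positive. ∎

**Lemma 2.** *Let $u$ solve (I) and let $0<|x_0|=r\le1/2$. With $C$ independent of $u$:*

- *if $p,q>0$ and $p+\delta>0$, then $u(x_0)\le Cr^{-\sigma}$;*
- *if $\delta>0$, then $u(x_0)^\delta\inf_{B_{r/2}(x_0)}V\le Cr^{-d}$.*

*Proof.* Let $B_{2\rho}(x)\subset B^*$ with $\rho\le|x|/4$. If $q>0$, then (T2) gives
$$\int_{B_\rho(x)}Lu\ge c\rho^Nu(x)^q\inf_{B_\rho(x)}V. \tag{3.1}$$
If also $p>0$, then $V\ge c\rho^{\beta-N}\int_{B_\rho(x)}u^p\ge c\rho^\beta u(x)^p$ on $B_\rho(x)$. Hence
$$\int_{B_\rho(x)}Lu\ge c\rho^{N+\beta}u(x)^{p+q}. \tag{3.2}$$

Let $G=B_{r/2}(x_0)$ and $\rho(x)=\frac14\operatorname{dist}(x,\partial G)$. Choose $x\in G$ maximizing $\rho^{m+\beta}u^{p+\delta}$. On $B_{2\rho(x)}(x)$ we have $\rho\ge\rho(x)/2$, and therefore $u\le Cu(x)$. Now (3.2) and (T2) show that the maximum is at most $Cr^{-\alpha}$. Evaluating at $x_0$ gives the first claim.

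For the second claim, maximize $\rho^mu^\delta$ and use (3.1) instead. ∎

**Necessity of (S).** We may assume $\gamma>0$. By Lemma 1 there are points $x_j$ with $|x_j|=r_j=2^{-j}$, $j\ge3$, and $u(x_j)\ge cr_j^{-\gamma}$. The balls $D_j=B_{r_j/4}(x_j)$ are disjoint.

If $p\gamma\ge N$, then (T2) gives $\int_{D_j}u^p\ge c$, which contradicts $u^p\in L^1$. So $p\gamma<N$. If (S) fails, one of two cases remains.

- Suppose $q\gamma\ge N$. Then $\delta\gamma\ge d$, so $\delta>0$ and $d/\delta\le\gamma$. By (3.1), $\int_{D_j}Lu\ge c$.
- Suppose $q\gamma<N$ and $(p+q)\gamma\ge N+\beta$. Then $p,q>0$ and $(p+\delta)\gamma\ge d+\beta$, so $0<\sigma\le\gamma$. By (3.2), $\int_{D_j}Lu\ge c$.

In both cases $\int_{0<|x|<1/4}Lu=\infty$, and Lemma 2 gives $u\le C|x|^{-\gamma}$. By (T2), this upper bound yields
$$\frac1r\int_{r<|x|<2r}|x|^{-\alpha}|\nabla u|^{m-1}\le Cr^{N-d-(m-1)\gamma}=C .$$
Test $Lu$ with a cutoff that vanishes on $B_r$ and outside $B_{1/2}$, and equals $1$ for $2r\le|x|\le1/4$. This bounds $\int_{2r<|x|<1/4}Lu$ independently of $r$, a contradiction.

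**Sufficiency.** For $u=|x|^{-s}$, (T5) gives $Vu^q\le C|x|^{-s_1}$. By (2.1) and (2.3), $u$ solves (I) for some $b>0$. Replacing $u$ by $cu$ multiplies $b$ by $c^{m-1-p-q}$, which proves the last assertion. ∎

## 4. Proof of Theorem 2(a)

From now on $N\ge2$, $p>0$ and $\delta\ge0$. By Theorem 1 we may assume (S). Let $u$ be any solution of (D). By Lemma 2,
$$u\le C_0|x|^{-\sigma_*}\quad\text{in }B^*. \tag{4.1}$$
Call a constant *uniform* if it depends on $u$ only through $C_0$. Put $W=|x|^dVu^\delta$, so that
$$0\le Lu\le aW|x|^{-d}u^{m-1}.$$
The idea is that where $W$ is small, $u$ grows no faster than $|x|^{-s}$, and this keeps $W$ small at the next scale.

**Lemma 3.** *There are $\theta\in(0,1/2)$ and $\varepsilon>0$ with the following property. If $v>0$ and $0\le Lv\le\varepsilon|x|^{-d}v^{m-1}$ in $\mathcal A_r=\{\theta r/2<|x|<3r\}$, then $M_v(\theta r)\le\theta^{-s}M_v(r)$.*

*Proof.* By scaling, take $r=1$. The function $h(r)=\int_r^2t^{-\gamma-1}dt$ satisfies $Lh=0$. If $U>0$ and $LU=0$ in $\mathcal A_1$, comparison gives
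$$U(x)\ge\frac{h(|x|)}{h(\theta)}\min_{|y|=\theta}U\qquad(\theta\le|x|\le2).$$
By (T3), $M_U(\theta)\le Ch(\theta)M_U(1)$ with $C$ independent of $\theta$. Since $s>\gamma^+$, we can fix $\theta$ with $Ch(\theta)<\theta^{-s}$.

If no $\varepsilon$ worked, there would be counterexamples with $\varepsilon\to0$, normalized by $M_v(1)=1$. By (T3) and (T4), a subsequence would converge to such a $U$ with $M_U(1)=1$ and $M_U(\theta)\ge\theta^{-s}$. This is impossible. ∎

**Lemma 4.** *Suppose $u\le C_1|x|^{-s}$ in $B^*$. Then $Lu\le C|x|^{-s_1}$. Moreover, $u\le C$ if $\gamma<0$, and $u\le C\Phi$ if $\gamma\ge0$. Here $C$ depends on $u$ only through $C_1$. If $u$ is singular, it is weakly singular.*

*Proof.* By (T5), $Lu\le f(|x|):=C|x|^{-s_1}$. Also $W\le C|x|^{d+(m-1)s-s_1}$, which tends to $0$ at the origin. Let
$$v(r)=\int_r^{1/2}t^{-\gamma-1}\phi\Big(K_0+\int_t^{1/2}\tau^{N-1}f(\tau)\,d\tau\Big)dt,$$
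with $K_0>0$ so large that $v(1/4)>4^sC_1$. Then $Lv=f$ and $v(1/2)=0$.

If $\min_{|x|=r}u\ge v(r)$ for some $r<1/4$, comparison gives $u\ge v$ on $|x|=1/4$, which is false. Hence (T3) gives $M(r)\le Cv(r)$ for $r<1/4$.

If $\gamma\ge0$, then $s_1<N$, so $v\le C\Phi$. If $\gamma<0$, choose $s_2\in(\max\{s_1,N\},d)$. The integrand defining $v$ is at most $Ct^{-1+(d-s_2)/(m-1)}$, so $v$ is bounded.

Now let $u$ be singular. Then $\gamma\ge0$, and $M/\Phi\to k\in(0,\infty)$ by Lemma 1. We finish with the scaling argument of [KV, FV]. Given $r_j\to0$, a subsequence of $u(r_jx)/(k\Phi(r_j))$ converges in $C^1_{loc}(\mathbb R^N\setminus\{0\})$ to a function $U$ with $LU=0$ and $M_U(r)=r^{-\gamma}$.

If $\gamma=0$, then (T3) applied to $1-U$ gives $U\equiv1$. If $\gamma>0$, then at any contact point the functions $U$ and $|x|^{-\gamma}$ have the same nonzero gradient. Near that point their difference solves a linear uniformly elliptic equation in divergence form, so it vanishes there by the strong maximum principle. The contact set is nonempty, open and closed, so $U=|x|^{-\gamma}$. Therefore $u/\Phi\to k$. ∎

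### The case $\sigma p\ge N$

By (T2), $u(x)^p\le C|x|^{-N}\int_{B_{2|x|}}u^p=o(|x|^{-N})$. Hence the region $|y-x|<|x|/2$ contributes $o(1)$ to $|x|^{N-\beta}V(x)$. The remaining region also contributes $o(1)$, by dominated convergence. Therefore
$$W=o\big(|x|^{(p+\delta)(\sigma-N/p)}\big)=o(1).$$
Iterate Lemma 3 and use the maximum principle between consecutive spheres. This gives $u\le C_1|x|^{-s}$, so Lemma 4 applies.

### The case $\sigma p<N$

If $\sigma p\ne\beta$, put $R(r)=r^{-\sigma_*}$. If $\sigma p=\beta$, put
$$R(r)=r^{-\sigma}H(r)^{-1/\delta},\qquad H(r)=1+\int_{r<|y|<1}I_\beta(y)u(y)^p\,dy .$$
In the latter case $u^p\le C|y|^{-\beta}$, and so, with uniform constants,
$$|H(r)-H(r')|\le C|\log(r/r')|,\qquad |V(x)-H(|x|)|\le C. \tag{4.2}$$
For the second bound, the region $|y|<2|x|$ contributes $O(1)$ by scaling. On the remaining region use $|I_\beta(x-y)-I_\beta(y)|\le C|x||y|^{\beta-N-1}$.

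In all cases we have, for $0<|x|\le1/2$ and with uniform constants,
$$u\le CR(|x|),\qquad W\le C\,(u/R(|x|))^\delta\le C. \tag{4.3}$$
For $\sigma p\ne\beta$ this follows from (4.1) and (T5). For $\sigma p=\beta$, (4.2) gives $V\le CH$, so only the first inequality needs proof. If $H(|x|)$ exceeds a suitable uniform constant, then $V\ge H(|x|)/2$ on $B_{|x|/2}(x)$, and Lemma 2 gives the inequality. Otherwise it follows from (4.1).

**Lemma 5.** *There are uniform $\eta,r_*>0$ with the following property. If $M(r)\le\eta R(r)$ for one $r\le r_*$, then $u\le C_1|x|^{-s}$ in $B^*$, where $C_1$ depends only on $C_0$, $r$ and the parameters.*

*Proof.* Let $T\ge6/\theta$ and $r_*=1/(4T)$. By (4.3) and (T3),
$$u\le C_T\,\eta R(r)\qquad\text{for } r/T\le|x|\le Tr .$$
If $\delta>0$, then (4.2) and (4.3) give $W\le C_T\eta^\delta$ on $\mathcal A_r$. If $\delta=0$, then $\sigma p=d+\beta$. Splitting the integral for $V$ at $|y|=r/T$ and $|y|=Tr$ then gives
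$$W\le CT^{\sigma p-N}+C_T\eta^p+CT^{-d}\quad\text{on }\mathcal A_r .$$
Choose $T$ large and then $\eta$ small, so that $aW\le\varepsilon$ on $\mathcal A_r$. Lemma 3 gives $M(\theta r)\le\theta^{-s}M(r)$.

For small $\eta$ we also have $R(\theta r)\ge\theta^{-s}R(r)$. This uses $s<\sigma_*$ and, when $\sigma p=\beta$, the bound
$$H(\theta r)\le H(r)+C\eta^p\le(1+C\eta^p)H(r).$$
So the hypothesis holds again at $\theta r$. Iteration and the maximum principle finish the proof. ∎

If the hypothesis of Lemma 5 holds, then $u$ is bounded or weakly singular, by Lemma 4.

If instead $M\ge\eta R$ on $(0,r_*]$, then (T3) and (4.3) give $u\asymp R$. For $\sigma p\ne\beta$ this says $u\asymp\Psi$. For $\sigma p=\beta$ we have
$$-rH'(r)=A_\beta r^\beta\int_{\mathbb S^{N-1}}u(r\omega)^p\,d\omega\asymp H^{-p/\delta}. \tag{4.4}$$
Hence $H^{(p+\delta)/\delta}\asymp\log(5/r)$, and again $u\asymp\Psi$.

The two types exclude each other because $\sigma_*>\gamma^+$. ∎

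## 5. Proof of Theorem 2(b)

**Solutions with prescribed flux.** For $k>0$ let $\bar u(r)=1+\phi(k)\int_r^1t^{-\gamma-1}dt$. Consider the set
$$\mathcal K=\{u\in C((0,1]):0\le u\le\bar u\}$$
with the topology of locally uniform convergence. For $u\in\mathcal K$ define
$$J(r)=k-\int_0^rt^{N-1}V_uu^q\,dt,\qquad v(r)=1+\int_r^1t^{-\gamma-1}\phi(J(t))\,dt .$$
The first integrand has an integrable majorant independent of $u$. Indeed, if $\gamma\ge0$, then $V_uu^q\le C_kt^{-s_1}$ with $s_1<N$. If $\gamma<0$, then $\bar u$ is bounded.

By dominated convergence and the Arzelà–Ascoli theorem, $u\mapsto v^+$ maps $\mathcal K$ continuously into a compact subset of $\mathcal K$. The Schauder–Tychonoff theorem gives a fixed point $u_k=v^+$.

We claim that $v>0$. Otherwise let $r_1<1$ be the largest zero of $v$. Then $J(r_1)\le0$.

- Suppose $J(r_1)<0$. Then $v<0$ just to the left of $r_1$. Since $J$ is constant on intervals where $v<0$, the function $v$ is negative and increasing on all of $(0,r_1)$. This forces $J(r_1)=k$, a contradiction.
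- Suppose $J(r_1)=0$. Then $v$ is nondecreasing on $[r_1,1]$, and $v(r)\le C(r-r_1)^{m/(m-1)}v(r)^{q/(m-1)}$. Since $q\ge m-1$, this is impossible as $r\downarrow r_1$.

So $u_k$ solves (E), with $u_k(1)=1$ and $J(0+)=k$. By (2.2), $u_k/\Phi$ tends to $\phi(k)/\gamma$ if $\gamma>0$, and to $\phi(k)$ if $\gamma=0$.

**The limit $k\to\infty$.** Let $\sigma p<N$. Lemma 2 and the maximum principle give $u_k\le C|x|^{-\sigma}$ in $B^*$, uniformly in $k$. By (2.2), the derivatives $J_k'$ are locally uniformly bounded on $(0,1]$. By the mean value theorem for $u_k$ on $[1/2,1]$, so are the fluxes $J_k$.

Hence a subsequence converges in $C^1_{loc}((0,1])$ to a function $u_\infty$ with $u_\infty(1)=1$. It solves (E) by dominated convergence, and it is positive by (T3). Along this subsequence $V_{u_k}\ge c>0$. So by Lemma 2, $u_k$ and $u_\infty$ satisfy (4.1) with a common $C_0$.

Suppose $u_\infty$ is not strongly singular. By Section 4, $u_\infty(r)<\eta R(r)$ for some $r\le r_*$. For large $k$ the same inequality holds for $u_k$, with its own function $R$. Lemmas 5 and 4 then bound $\int_0^1t^{N-1}V_{u_k}u_k^q\,dt$ uniformly in $k$; for $\gamma<0$ we use $u_k\le C$. This is impossible, since
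$$k=J_k(1)+\int_0^1t^{N-1}V_{u_k}u_k^q\,dt .$$

Finally, suitable multiples of solutions of (E) solve (D). Together with Theorem 1 and part (a), this gives the last assertion of Theorem 2. ∎

## 6. Proof of Theorem 3

Let $\ell_-$ and $\ell_+$ be the lower and upper limits of $u/R$ at the origin. Both lie in $(0,\infty)$.

For any $r_j\to0$, a subsequence of $u(r_jx)/R(r_j)$ converges in $C^1_{loc}(\mathbb R^N\setminus\{0\})$ to a *blow-up* $U$. It satisfies
$$\ell_-\le|x|^{\sigma_*}U\le\ell_+,\qquad LU=\widetilde VU^q,\qquad \widetilde V=\begin{cases}V(0),&\sigma p<\beta,\\ 1,&\sigma p=\beta,\\ I_\beta*U^p,&\sigma p>\beta.\end{cases}$$
In the first case $u^p\in L^\tau$ for some $\tau>N/\beta$, so $V$ is continuous at $0$. In the second case we use (4.2) and $H\to\infty$. In the third case the convolution is over $\mathbb R^N$, and we use dominated convergence.

Choose $r_j$ so that $U(x_0)=\ell_+$ at some point with $|x_0|=1$. We claim that
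$$\widetilde V(x_0)\,\ell_+^\delta\le\lambda. \tag{6.1}$$
Otherwise, by (2.1), the function $\psi=\ell_+|x|^{-\sigma_*}+|x-x_0|^4$ satisfies $L\psi<LU$ in a small ball $B_\rho(x_0)$. On the boundary of this ball, $U\le\psi-\rho^4$. Then (T1) gives a contradiction at $x_0$.

In the same way, for a possibly different blow-up and some point with $|x_1|=1$,
$$\widetilde V(x_1)\,\ell_-^\delta\ge\lambda. \tag{6.2}$$

**Parts (i) and (ii).** Here $\delta>0$ and $\widetilde V$ is the same constant for all blow-ups. So $u/R\to(\lambda/\widetilde V)^{1/\delta}$, which is (i). In case (ii), the identity in (4.4) now gives
$$H^{(p+\delta)/\delta}\sim\frac{p+\delta}{\delta}A_\beta|\mathbb S^{N-1}|\,\lambda^{p/\delta}\log\frac1r .$$
Substituting this into $u\sim\lambda^{1/\delta}r^{-\sigma}H^{-1/\delta}$ proves (ii).

**Part (iii).** By (T5), (6.1) and (6.2),
$$c_*\ell_-^p\ell_+^\delta\le\lambda\le c_*\ell_+^p\ell_-^\delta .$$
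Hence $\ell_-\le\Lambda\le\ell_+$. If $\ell_-<\ell_+$, the first inequality is strict, because $U>\ell_-|x|^{-\sigma}$ near $x_0$. Then $(\ell_+/\ell_-)^{p-\delta}>1$, which requires $p>\delta$.

**Part (iv).** Write $x=e^{-t}\omega$, with $(t,\omega)\in Z=\mathbb R\times\mathbb S^{N-1}$. Define
$$Pg=c_*^{-1}|x|^{\sigma p-\beta}\,I_\beta*(|x|^{-\sigma p}g).$$
Then $P1=1$, and on $Z$ the operator $P$ has kernel
$$c_*^{-1}e^{(N-\sigma p)\tau}I_\beta(\omega-e^\tau\omega'),\qquad \tau=t-t'.$$
Integrating this kernel in $\omega'$ gives a probability density $K(\tau)$, which decays exponentially as $\tau\to\pm\infty$. So $P$ is bounded on $L^2(Z)$. By (T5), it multiplies $e^{i\xi t}Y_l$ by $\mathcal M_l(\sigma p+i\xi)/c_*$. These facts hold for every $m$ whenever $\beta<\sigma p<N$.

We claim that for $\beta\le2$,
$$\int_Z g\,Pg\ge0\qquad\text{for all real }g\in L^2(Z). \tag{6.3}$$
This is closely related to an inequality of Chen and Siedentop [CS]; here is a direct proof. Let $G(z)=\Gamma(z)/\Gamma(z+\beta/2)$. The multiplier of $P$ is a positive multiple of $G(\tau_1+i\xi/2)\,G(\tau_2-i\xi/2)$, where $\tau_1,\tau_2>0$. For $\tau,y>0$, the series for $\Gamma'/\Gamma$ gives
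$$-\arg G(\tau+iy)=\sum_{j\ge0}\int_0^{\beta/2}\frac{y\,dt}{(\tau+j+t)^2+y^2}\in\Big(0,\frac\pi2\Big),$$
because $\beta/2\le1$. The arguments of the two factors have opposite signs, so their product has positive real part. Plancherel's theorem gives (6.3).

Now let $U=\Lambda e^{\sigma t}w(t,\omega)$ be any blow-up, and put $g=w^p-1$. The functions $w$, $1/w$ and $\nabla w$ are bounded, and
$$\Delta_Zw+(2\sigma-\gamma)w_t=\lambda\,(w^qPg+w^q-w).$$
Let $f(w)=w^{p-q}-w^{-q}=gw^{-q}$. Since $p\ge q\ge1$, we have $f'(w)\ge c>0$ and $f(w)(w^q-w)\ge0$.

Multiply the equation by $f(w)$, integrate over $|t|<T$, and apply (6.3) to $g\mathbf 1_{|t|<T}$. With $\bar g(t)=\max_\omega|g(t,\omega)|$, we obtain
$$c\int_{|t|<T}|\nabla w|^2\le\Big[\int_{\mathbb S^{N-1}}\Big(f(w)w_t+(2\sigma-\gamma)\int_1^wf\Big)d\omega\Big]_{-T}^{T}+\lambda\iint_{|t|<T<|t'|}K(t-t')\bar g(t)\bar g(t')\,dt\,dt' .$$
Since $\int|\tau|K(\tau)\,d\tau<\infty$, the right side is at most $C\sup_{|t|\ge T}\bar g(t)$.

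In particular $\nabla w\in L^2(Z)$. So every limit of translates $w(\cdot+t_j,\cdot)$ with $|t_j|\to\infty$ is a positive constant. This constant solves the same equation, and therefore equals $1$. Thus $\bar g(t)\to0$ as $|t|\to\infty$. Letting $T\to\infty$ gives $\nabla w=0$, so $w\equiv1$.

Every blow-up therefore equals $\Lambda|x|^{-\sigma}$, which proves (iv). ∎

## 7. Proof of Theorem 4

We show that, for suitable parameters, the solution $u_\infty$ of Section 5 has no limit. For even $\beta$ the radial problem is a cyclic system of ODEs. We use the idea of counting sign changes in such systems, due to Mallet-Paret and Smith [MPS] and Mallet-Paret and Sell [MPSe]. Everything needed is proved below.

### Step 1. Parameters

Fix $\nu\in(\delta,\min\{p,q\})$. For a large integer $n$, set
$$\beta=2n,\qquad \sigma=\frac{2n}\nu,\qquad \alpha=\sigma(p+\delta-\nu)-m,\qquad N=\lfloor\sigma p\rfloor+2 .$$
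This agrees with the definition of $\sigma$. In this section, $c,C$ and the constants implicit in $\asymp$ are independent of $n$.

For large $n$ we have $\alpha>0$, $N>d$, $\beta<\sigma p<N$, and
$$\kappa:=(m-1)(\sigma-\gamma)=\sigma(q-\nu)-(N-\sigma p)\asymp n .$$
Thus $0<\gamma<\sigma=\sigma_*<N/p$, and (S) holds. For $1\le j\le n$, put
$$a_j=\sigma p-\beta+2(j-1)\ge cn,\qquad b_j=N-\sigma p+2(j-1)\in(2j-1,2j].$$

### Step 2. The cyclic system

For a radial solution of (E), write
$$t=-\log r,\qquad u=\Lambda r^{-\sigma}w(t),\qquad J=(\Lambda\sigma)^{m-1}r^{-\kappa}F(t).$$
The function $w$ is bounded. With $K$ as in Section 6 and $y_0=w^p\mathbf 1_{t\ge0}$, we have $V=c_*\Lambda^pr^{\beta-\sigma p}\,(K*y_0)(t)$. The Fourier transform of $K$ is
$$\frac{\mathcal M_0(\sigma p+i\xi)}{c_*}=\prod_{j=1}^n\frac{a_j}{a_j+i\xi}\cdot\frac{b_j}{b_j-i\xi}.$$
Hence $K*y_0=z_n$, where
$$y_j=(a_je^{-a_jt}\mathbf 1_{t>0})*y_{j-1},\qquad z_0=y_n,\qquad z_j=(b_je^{b_jt}\mathbf 1_{t<0})*z_{j-1}.$$
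By (2.2), the vector $X=(y_1,\dots,y_n,z_1,\dots,z_n,F,w)$ satisfies, for $t\ge0$,
$$y_j'=a_j(y_{j-1}-y_j),\quad z_j'=b_j(z_j-z_{j-1}),\quad F'=\kappa(z_nw^q-F),\quad w'=\sigma(\phi(F)-w). \tag{7.1}$$
The point $\mathbf 1=(1,\dots,1)$ is an equilibrium. The convolution formulas and the equation for $F$ show that, as $t\to\infty$,
$$w\to0\ \Longrightarrow\ X\to0,\qquad\qquad w\to1\ \Longrightarrow\ X\to\mathbf 1. \tag{7.2}$$

### Step 3. A backward invariant cone

Arrange the $2n+2$ coordinates in a cycle, in the order listed. Give the edge $(i-1,i)$ the sign $\epsilon_i=-1$ if coordinate $i$ is one of $z_1,\dots,z_n$, and $\epsilon_i=1$ otherwise.

For a sign vector $\varsigma\in\{\pm1\}^{2n+2}$, call this edge *frustrated* if $\epsilon_i\varsigma_{i-1}\varsigma_i<0$. Let $\mathcal C$ be the union of the closed orthants whose sign vectors have at least $n$ frustrated edges. Then $\mathcal C$ is a closed cone, and $-\mathbf 1$ lies in its interior.

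The difference $Y=X-\mathbf 1$ solves a linear system $Y'=A(t)Y$ with continuous coefficients. To see this, write $z_nw^q-1=w^q(z_n-1)+(w^q-1)$, and use the difference quotients at $1$ of $w^p$, $w^q$ and $\phi(F)$. An off-diagonal entry $A_{ij}$ is nonzero only if $i$ and $j$ are neighbours, and then it has the sign of their edge.

**Claim.** *If $Y(t_1)\in\mathcal C$, then $Y(t)\in\mathcal C$ for $0\le t\le t_1$.*

By Euler's scheme, the backward propagator is a limit of products of elementary maps $Y_i\mapsto Y_i-hA_{ij}Y_j$ with small $h>0$. It suffices to show that each of these maps preserves $\mathcal C$.

This is clear when $i=j$. Let $i\ne j$, and suppose the map takes $Y$ out of its orthant $\varsigma$. Then $\varsigma_iA_{ij}Y_j>0$, so the edge between $i$ and $j$ was not frustrated. The new vector lies in the orthant obtained by flipping $\varsigma_i$. This flip frustrates that edge and affects only one other edge. So the number of frustrated edges does not decrease, and the claim follows.

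Apply the claim to the weakly singular solutions $u_k$ of Section 5. For them $w\to0$, so $Y_k\to-\mathbf 1$ by (7.2). Also, a nontrivial solution of a linear system never vanishes. Therefore
$$Y_k(t)\in\mathcal C\setminus\{0\}\qquad\text{for all }t\ge0\text{ and }k>0. \tag{7.3}$$

### Step 4. The spectrum at the equilibrium

Let $A$ be the linearization of (7.1) at $\mathbf 1$. Define $a_0\ge\kappa+\sigma$ and $b_0\ge0$ by
$$Q(\zeta):=(\zeta+\kappa)(\zeta+\sigma)-\frac{\kappa\sigma q}{m-1}=(\zeta+a_0)(\zeta-b_0).$$
Solving $Av=\zeta v$ backwards around the cycle, starting from the $w$-coordinate, shows that every eigenvalue satisfies
$$D(\zeta):=\frac{m-1}{\kappa\sigma}\,Q(\zeta)\prod_{j=1}^n\Big(1+\frac\zeta{a_j}\Big)\Big(1-\frac\zeta{b_j}\Big)=p .$$
All zeros of $D$ are real, so $|D(\mu+i\xi)|$ is strictly increasing in $|\xi|$. In particular, eigenvalues with the same real part are equal or conjugate.

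On the closed upper half-plane, away from the zeros of $D$, put
$$\Theta(\zeta)=\sum_{j=0}^n\big[\arg(\zeta+a_j)+\arg(\zeta-b_j)\big],\qquad \arg\in[0,\pi].$$

**Lemma 6.** *For large $n$, every eigenvalue $\zeta$ with $\operatorname{Re}\zeta\ge0$ and $\operatorname{Im}\zeta\ge0$ satisfies $\Theta(\zeta)<n\pi$.*

*Proof.* For $\mu\ge0$, let $\xi(\mu)$ be the least $\xi\ge0$ with $|D(\mu+i\xi)|\ge p$. The curve $\mu+i\xi(\mu)$ is continuous, avoids the zeros of $D$, and contains all the eigenvalues in question.

The function $\Theta$ is nonincreasing along this curve. Indeed, the set where $\xi(\mu)=0$ is a finite union of intervals, and $\Theta$ is constant on each of them. Elsewhere $h=\log|D|$ is constant on the curve and $h_\xi>0$. The Cauchy–Riemann equations then give $d\Theta/d\mu=-h_\xi-h_\mu^2/h_\xi<0$.

So it suffices to bound $\Theta(i\xi_0)$, where $\xi_0=\xi(0)$. Since $\sum_{j\ge1}(a_j^{-2}+b_j^{-2})\le C$, we have
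$$|D(i\xi)|\le(\delta+C\xi)e^{C\xi^2}\qquad(0\le\xi\le1).$$
As $p>\delta$, this gives $\xi_0\ge c$. Keeping only $Q$ and the factors containing $b_1,b_2$ gives $|D(i\xi)|\ge c\xi^3/n$. Hence $\xi_0\le Cn^{1/3}$. Therefore, for large $n$,
$$\begin{aligned}\Theta(i\xi_0)&\le(n+1)\pi+\sum_{j=0}^n\arctan\frac{\xi_0}{a_j}-\sum_{j=1}^n\arctan\frac{\xi_0}{b_j}\\ &\le(n+1)\pi+C\xi_0-\frac\pi4\sum_{\xi_0\le j\le n}\frac{\xi_0}{2j}\\ &\le(n+1)\pi-\xi_0\,(c\log n-C)<n\pi .\qquad ∎\end{aligned}$$

Fix such an $n$.

**Lemma 7.** *If $e^{tA}Y^0\in\mathcal C$ for all $t\ge0$, then $e^{tA}Y^0\to0$ as $t\to\infty$.*

*Proof.* Suppose not. Eigenvalues with the same real part are equal or conjugate, so the Jordan decomposition gives
$$e^{tA}Y^0=t^le^{\mu t}\big(\operatorname{Re}(e^{i\xi t}v)+o(1)\big).$$
Here $v$ is an eigenvector for $\zeta=\mu+i\xi$, we have $\mu,\xi\ge0$, and $v$ is real if $\xi=0$. Since $\mathcal C$ is a closed cone, the periodic function $\operatorname{Re}(e^{i\xi t}v)$ takes all its values in $\mathcal C$.

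The eigenvector equations read $\epsilon_iv_{i-1}=g_iv_i$. Up to positive factors, the numbers $g_i$ for the coordinates $y_j$, $z_j$, $F$ and $w$ are, respectively,
$$\zeta+a_j,\qquad \zeta-b_j,\qquad \frac{Q(\zeta)}{\zeta+\sigma}=\zeta+\kappa-\frac{\kappa\sigma q}{(m-1)(\zeta+\sigma)},\qquad \zeta+\sigma .$$
They are nonzero because $D(\zeta)=p$, so every $v_i$ is nonzero.

If $\xi>0$, all the $g_i$ lie in the open upper half-plane. The arguments of the last two add up to $\arg(\zeta+a_0)+\arg(\zeta-b_0)$, since both sums lie in $(0,2\pi)$ and agree modulo $2\pi$. For real $\zeta\ge0$ the same identity is immediate. Thus $\sum_i\arg g_i=\Theta(\zeta)$.

Along $\operatorname{Re}(e^{i\xi t}v)$, the edge $(i-1,i)$ is frustrated for a proportion $(\arg g_i)/\pi$ of the time. For almost every $t$ no coordinate vanishes, and then at least $n$ edges are frustrated. Averaging in time gives $\Theta(\zeta)\ge n\pi$, which contradicts Lemma 6. ∎

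### Step 5. Conclusion

We claim that
$$\inf_{k>0}\ \inf_{t\ge0}|Y_k(t)|>0. \tag{7.4}$$
Suppose not. Since $Y_k(t)\to-\mathbf 1$ as $t\to\infty$, along some sequence of values of $k$ there are times $t_k$ with
$$0<|Y_k(t_k)|=\min_{t\ge0}|Y_k(t)|\to0 .$$
The vector field in (7.1) is smooth near $\mathbf 1$. So a subsequence of $Y_k(t_k+t)/|Y_k(t_k)|$ converges, locally uniformly for $t\ge0$, to some $e^{tA}Y^0$. This limit stays in $\mathcal C$ by (7.3), and its norm is always at least $1$. That contradicts Lemma 7 and proves (7.4).

Along the subsequence used in Section 5, $X_k(t)\to X_\infty(t)$ for each $t\ge0$, where $X_\infty$ corresponds to the strongly singular solution $u_\infty$. This follows from $C^1_{loc}$ convergence and dominated convergence. By (7.4), $X_\infty$ stays at a positive distance from $\mathbf 1$.

If $|x|^\sigma u_\infty$ had a limit, the limit would be $\Lambda$ by Theorem 3(iii). Then (7.2) would give $X_\infty\to\mathbf 1$, a contradiction. So there is no limit. Since $u_\infty$ lies between two positive multiples of $|x|^{-\sigma}$, Theorem 4 follows. ∎
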